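\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\Sc}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Rc}{\mathcal R}
\newcommand{\bD}{\mathbf D}
\newcommand{\mA}{\mathsf A}
\newcommand{\mB}{\mathsf B}
\newcommand{\mC}{\mathsf C}
\newcommand{\w}{\mathsf w}
\newcommand{\y}{\mathsf y}
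\newcommand{\Wi}{\dot{\mathcal W}^{1,2}}
\newcommand{\Lh}{\Lambda^{\rm hom}}
\newcommand{\Hh}{H^{\rm hom}}
\newcommand{\us}{\bar u^{\rm s}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim_*}
\newcommand{\Det}{\operatorname{det}}
\DeclareMathOperator{\tr}{tr}

\title[Supercell Asymptotics for a Crystalline Defect]{Sharp Supercell Asymptotics for the Entropy\\ and Transition Rate of a Crystalline Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cell-size error of the harmonic entropy and transition rate of a point defect, computed in a $d$-dimensional periodic supercell of size $N$. The best previous bound, $N^{-d}\log^5N$, applied to defects in Bravais lattices that conserve the number of atoms. For general point defects in multilattices, with finite-range $C^5$ potentials, we prove an expansion in the powers $N^{-d},N^{-d-2},\dots$ whose remainder is of order $N^{-2d}$ up to logarithms, and we compute the leading coefficient. The sharp rate is $N^{-d}$. We also identify two situations in which a logarithm does occur. For $C^4$ potentials the optimal rate is $o(N^{-d}\log N)$, and the usual normalisation of the formation entropy of a vacancy or interstitial creates an explicit term of order $N^{-d}\log N$.
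\end{abstract}

\maketitle

\section{Introduction}

The equilibrium concentration of a point defect and the rate at which it migrates are both governed by free energy differences. These are usually computed in the harmonic approximation and in a periodic supercell. Let $\E_N$ be the energy of a supercell of size $N$ containing the defect, $H_N(u)$ its Hessian, and $\Hh_N$ the Hessian of the perfect supercell. The vibrational entropy of an equilibrium $\bar u_N$ is
\begin{equation}\label{eq:SN}
 \Sc_N(\bar u_N):=-\tfrac12\log\Det' H_N(\bar u_N)+\tfrac12\log\Det'\Hh_N,
\end{equation}
where $\Det'$ is the modulus of the product of the non-zero eigenvalues. At inverse temperature $\beta$, harmonic transition state theory (HTST) \cite{Vin57} gives the rate of escape from a minimiser $\bar u_N$ over a saddle $\us_N$ as
\begin{equation}\label{eq:KN}
 \K_N:=\bigg(\frac{\Det^+H_N(\bar u_N)}{\Det^+H_N(\us_N)}\bigg)^{1/2}
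 \exp\big(-\beta[\E_N(\us_N)-\E_N(\bar u_N)]\big),
\end{equation}
where $\Det^+$ is the product of the positive eigenvalues. Determinants are expensive, so $N$ is small in practice and the dependence on $N$ matters.

Braun, Duong and Ortner \cite{BDO20} proved that both quantities converge, with error $O(N^{-d}\log^5N)$. They treat Bravais lattices, point symmetric $C^4$ potentials, and defects that conserve the number of atoms. They leave open whether the sharp rate contains logarithms, and whether the result extends to vacancies and interstitials \cite[\S2.7]{BDO20}.

We answer both questions. For $C^5$ potentials, general point defects and general multilattices, we show that
\[
 \Sc_N(\bar u_N)=\Sc(\bar u)+\frac1n\sum_{0\le i<d/2}\sigma_iN^{-2i}+O(N^{-2d}\log^KN),
\]
where $n\simeq N^d$ is the number of unit cells, and we give a formula for $\sigma_0$. An expansion of the same form holds for $\log\K_N$. Thus the error is not only bounded at the sharp order $N^{-d}$; it is described up to twice that order. For potentials that are only $C^4$ we obtain the rate $o(N^{-d}\log N)$, and we prove that it cannot be improved.

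The key step is to work with strains. The ratio of determinants in \eqref{eq:SN} then becomes $\det(I+\Gamma_NW_N)$, where $\Gamma_N$ is the strain Green's operator of the perfect supercell and $W_N$ is the change in the force constants. This makes the resolvent estimates elementary. Only the first two terms in the expansion of the logarithm of this determinant are long-ranged. We rewrite them by means of the equilibrium equation, after which every lattice sum converges fast enough to be expanded term by term.

To our knowledge the bound of \cite{BDO20} has not been improved before. Locality of the site entropies was studied further in \cite{TWO24}, and for multilattices in \cite{TLW26}, where supercell convergence of site entropies is obtained without a rate. The static theory was developed in \cite{EOS16,OO17,BO20}. Far-field expansions and higher-order boundary conditions for the static problem are given in \cite{BHO22,BOWZ22}.

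Several of our ingredients have precedents. The cancellation of the term linear in the strain is the renormalisation of \cite{BDO20}, and the equation we use for the strain is the Lippmann--Schwinger equation of micromechanics. Green's function determinants and elastic corrections have long been used in computations of defect entropies; see \cite{HZD79,MSV01} and the survey in \cite{Boc25}. The leading correction to the \emph{energy} is the elastic correction of \cite{VBMC13}. Our kernel expansion is a singular quadrature estimate of the kind found in \cite{Lyn76,GL17}.

\subsection*{Outline}
The model and the results are stated in \S\ref{sec:results}. We estimate kernels and resolvents in \S\ref{sec:res} and expand the supercell equilibrium in \S\ref{sec:cell}. The entropy is treated in \S\ref{sec:entropy} and the transition rate in \S\ref{sec:htst}. In \S\ref{sec:sharp} we prove the sharpness results. The appendix contains the proof of the kernel expansion.

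\subsection*{General Notation}
We write $\jb\ell:=1+|\ell|$, and $\langle f,g\rangle$ for the $\ell^2$ pairing. Constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $N$, $\beta$ or lattice sites. The symbols $\ls$ and $O_*(\cdot)$ allow in addition a fixed power of the logarithms of the variables that appear. We write $a\approx b$ if $a-b=O_*(N^{-2d})$. Throughout, $N$ is sufficiently large, and $\sum_i$ runs over the integers $0\le i<d/2$. Operators are identified with their kernels $A(\ell,j)$, and $\|A\|_\infty:=\sup_\ell\sum_j|A(\ell,j)|$.

\section{Results}\label{sec:results}

Let $d\ge2$, $m\ge1$ and $\LL=\mA\Z^d$ with $\mA$ invertible. The host crystal $\Lh$ is a union of $s\ge1$ disjoint translates of $\LL$. The defective crystal $\Lambda\subset\R^d$ differs from $\Lh$ in finitely many points, and
\[
 \nu:=\#(\Lambda\setminus\Lh)-\#(\Lh\setminus\Lambda)
\]
is the number of added atoms. Two atoms are neighbours if their distance is at most $r_{\rm cut}$. We assume that both neighbour graphs are connected. For a displacement $u$ with values in $\R^m$, let $Du(x)$ be the collection of differences $u(y)-u(x)$ over the neighbours $y$ of $x$. The energies are
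\[
 \E^{\rm hom}(u)=\sum_{x\in\Lh}\Phi^{\rm hom}_x(Du(x)),\qquad
 \E(u)=\sum_{x\in\Lambda}\Phi_x(Du(x)).
\]
The site potentials are of class $C^p$ with $p\ge4$ and vanish at $0$. The family $\Phi^{\rm hom}_x$ is $\LL$-periodic in $x$, and $\Phi_x=\Phi^{\rm hom}_x$ for large $|x|$. No point symmetry is required.

\smallskip
\textbf{(STAB)} The host is a stable equilibrium: $\delta\E^{\rm hom}(0)=0$, and there is $c_0>0$ such that $\langle\delta^2\E^{\rm hom}(0)v,v\rangle\ge c_0\|Dv\|_{\ell^2}^2$ for all finitely supported $v$.
\smallskip

Finitely supported displacements are dense, modulo constants, in $\Wi:=\{u:Du\in\ell^2\}$, and $\E$ extends to this space by continuity \cite{EOS16,OO17}. An \emph{equilibrium} is a critical point $\bar u\in\Wi$ of $\E$. It is \emph{non-degenerate} if the kernel of $H(\bar u):=\delta^2\E(\bar u)$ in $\Wi$ contains only constants. Its \emph{index} is the largest dimension of a subspace on which $H(\bar u)$ is negative definite.

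\subsection{Supercell model}
Let $\mB$ be an invertible matrix with columns in $\LL$, and set
\[
 \PP:=2\mB\Z^d,\qquad \LL_r:=\LL\cap\mB(-r,r]^d,\qquad n:=\#\LL_N .
\]
The perfect supercell is $\Lh/N\PP$, which has $sn$ atoms. Inserting the defect once gives the defective supercell, with $sn+\nu$ atoms and energy $\E_N$. The quantities $\Sc_N$ and $\K_N$ are defined by \eqref{eq:SN} and \eqref{eq:KN}. We identify $N\PP$-periodic functions on $\LL$ with their restrictions to $\LL_N$.

\subsection{Strain formulation}\label{sec:strain}
We first give the two crystals the same degrees of freedom. Let $s':=s+\#(\Lambda\setminus\Lh)$ and consider \emph{slots} $(\ell,\alpha)\in\LL\times\{1,\dots,s'\}$. The slots with $\alpha\le s$ are the sites of $\Lh$. The atoms of $\Lambda\setminus\Lh$ occupy the slots $(0,\alpha)$ with $\alpha>s$.

In each crystal we put a \emph{ghost} into every empty slot. The parent of a ghost $(\ell,\alpha)$ with $\alpha>s$ is $(\ell,1)$. The parent of a ghost on a vacant site is a fixed atom $x_*\in\Lambda\cap\Lh$. For each ghost $y$ with parent $y'$ we add $\frac12|u(y)-u(y')|^2$ to the energy. In the variables $u(y)-u(y')$ these springs decouple from the atoms. We extend displacements of the atoms by letting the ghosts follow their parents. Then equilibria, their energies, their non-degeneracy and their indices are unchanged. The Hessians in \eqref{eq:SN} and \eqref{eq:KN} always refer to the crystals without ghosts.

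Choose a finite set $\Rc\subset\LL$ containing $0$ and a basis of $\LL$, and define the \emph{strain}
\[
 \bD u(\ell):=\big(u(\ell+\rho,\alpha)-u(\ell,1)\big)_{\rho\in\Rc,\,\alpha\le s'}\in X:=\R^{ms'\#\Rc}.
\]
If $\Rc$ is large enough, the energy of the cell $\ell$ of the host is a function of $\bD u(\ell)$. The finitely many terms in which the two crystals differ are then functions of $\bD u(0)$. Hence
\[
 \E^{\rm hom}(u)=\sum_\ell V(\bD u(\ell)),\qquad \E(u)=\sum_\ell V_\ell(\bD u(\ell)),\qquad V_\ell=V\ \text{ for }\ell\ne0,
\]
and likewise in the supercell. By connectedness, (STAB) holds with $\bD$ in place of $D$. Since $\delta\E^{\rm hom}(0)=0$, subtracting $\nabla V(0)\cdot x$ from $V$ and $V_0$ changes none of the energies. We therefore assume $\nabla V(0)=0$, and write $\mC:=\nabla^2V(0)$ and $T:=\nabla^3V(0)$.

Let $\LL^*$ and $\PP^*$ be the reciprocal lattices, $\B:=\R^d/\LL^*$ and $\B_N:=N^{-1}\PP^*/\LL^*$. A symbol $a$ on $\B$ has the kernels
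\[
 A(\ell):=\frac1{|\B|}\int_\B a(k)e^{ik\cdot\ell}\,dk,\qquad A_N(\ell):=\frac1n\sum_{k\in\B_N}a(k)e^{ik\cdot\ell}.
\]
The symbol of $\bD$ is $\hat D(k)v=(e^{ik\cdot\rho}v_\alpha-v_1)_{\rho,\alpha}$. We set
\[
 \hat h:=\hat D^*\mC\hat D,\qquad \hat\Gamma:=\hat D\,\hat h^{-1}\hat D^*,
\]
using the pseudo-inverse at $k=0$. The kernels of $\hat\Gamma$, and the corresponding self-adjoint convolution operators, are denoted by $\Gamma$ and $\Gamma_N$. Then $\Gamma\mC$ is a projection onto $\X:=\bD\Wi$, and $\Gamma f=0$ if and only if $\bD^*f=0$. The same holds for $\Gamma_N$ and the space $\X_N$ of strains of periodic displacements. Finally, for $x\in X$ let
\begin{gather*}
 \tau_\ell(x):=\nabla V_\ell(x)-\mC x,\qquad \w_\ell(x):=\nabla^2V_\ell(x)-\mC,\\
 \y_\ell(x):=\w_\ell(x)-T\big[x+\hat\Gamma(0)\tau_\ell(x)\big].
\end{gather*}
We drop the index when $\ell\neq0$. Both $\tau$ and $\y$ are $O(|x|^2)$ as $x\to0$.

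\subsection{Definition and expansion of the entropy}
For a non-degenerate equilibrium $\bar u$ we set
\[
 e:=\bD\bar u,\quad t(\ell):=\tau_\ell(e(\ell)),\quad W(\ell):=\w_\ell(e(\ell)),\quad Y(\ell):=\y_\ell(e(\ell)),\quad B:=\Gamma W .
\]
By Lemma~\ref{lem:res}, $t$ and $Y$ are summable, $B$ is a Hilbert--Schmidt operator on $\ell^2(\LL;X)$, and $I+B$ is invertible. We can therefore define $\G:=(I+B)^{-1}\Gamma$ and
\begin{equation}\label{eq:S}
 \Sc(\bar u):=-\frac12\sum_{\ell\in\LL}\tr\big(\Gamma(0)Y(\ell)\big)-\frac12\log\big|\Det_2(I+B)\big| ,
\end{equation}
where $\Det_2(I+B)=\det((I+B)e^{-B})$ is the Carleman--Fredholm determinant \cite[Ch.~9]{Sim05}.

The shape of the supercell enters the leading coefficients through an Ewald sum. For a symbol $a$ for which $a_0(k):=\lim_{\theta\to0}a(\theta k)$ exists, let
\begin{equation}\label{eq:Z}
 \Zc[a]:=a(0)+\lim_{\epsilon\downarrow0}\bigg(\sum_{k\in\PP^*\setminus\{0\}}a_0(k)e^{-\epsilon|k|^2}-\frac{|\det 2\mB|}{(2\pi)^d}\int_{\R^d}a_0(k)e^{-\epsilon|k|^2}dk\bigg).
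\end{equation}
The limit exists for all symbols that we use, by Lemma~\ref{lem:kernel}. We put
\[
 Z:=\Zc[\hat\Gamma],\qquad P:=\sum_\ell t(\ell),\qquad
 \Pi:=\sum_\ell Y(\ell)-\sum_{\ell,j}W(\ell)\G(\ell,j)W(j).
\]

\begin{theorem}\label{th:main}
Let $\bar u$ be a non-degenerate equilibrium.

(1) For large $N$ there is an equilibrium $\bar u_N$ of $\E_N$ with $\|\bD\bar u_N-\bD\bar u\|_{\ell^\infty(\LL_N)}\lesssim N^{-d}$. Up to translations it is the only one for which this norm is at most $c/\log N$, where $c>0$ is a constant. It is non-degenerate and has the same index as $\bar u$. There are constants $\varepsilon_i$, with $\varepsilon_0=-\frac12P\cdot ZP$, such that
\[
 \E_N(\bar u_N)=\E(\bar u)+\frac1n\sum_{0\le i<d/2}\varepsilon_iN^{-2i}+O_*(N^{-2d}).
\]

(2) If $p\ge5$, there are constants $\sigma_i$ such that
\begin{equation}\label{eq:main}
 \Sc_N(\bar u_N)=\Sc(\bar u)+\frac1n\sum_{0\le i<d/2}\sigma_iN^{-2i}+O_*(N^{-2d}).
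\end{equation}
In particular $|\Sc_N(\bar u_N)-\Sc(\bar u)|\lesssim N^{-d}$. The leading coefficient is
\begin{equation}\label{eq:sigma}
 \sigma_0=-\tfrac12\tr(Z\Pi)+\tfrac12\,Q\cdot ZP-\tfrac14\,P\cdot\Zc[\hat\Gamma\bar\Sigma\hat\Gamma]P-\frac{m\nu}{2s},
\end{equation}
where $Q$ and $\bar\Sigma$ are the absolutely convergent sums in \eqref{eq:Q}, which do not depend on $\mB$.

(3) If $p=4$, then $\Sc_N(\bar u_N)=\Sc(\bar u)+o(N^{-d}\log N)$.
\end{theorem}
\begin{proof}
Part (1) is proved in \S\ref{sec:cell}, and parts (2) and (3) in \S\ref{sec:entropy}.
\end{proof}

\begin{remark}
The stable minimisers of \cite{BDO20} are non-degenerate of index $0$, with $s=1$ and $\nu=0$. In that case \eqref{eq:S} agrees with the entropy defined there, because both are limits of the same sequence. So (3) improves \cite[Thm.~2.6]{BDO20} under the hypotheses of that theorem. For Bravais lattices, the uniform strain estimate in (1) is due to \cite{BO20}.
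\end{remark}

\begin{remark}
In the language of \cite{CVJ18}, $P$ plays the role of the elastic dipole and $\Pi$ that of the polarisability. The periodic images impose the strain $-ZP/n$ at the defect. The first term of \eqref{eq:sigma} is the interaction of the defect with the thermal fluctuations of the supercell, and is present even if $P=0$. The second is the response of the entropy to the image strain. The third comes from the thermal correction of the elastic constants of the host.
\end{remark}

If $\nu\ne0$, it is customary to rescale the reference crystal to the number of atoms of the defective one; see for example \cite[Eq.~(6)]{Boc25}. This gives the formation entropy
\[
 \Sc^{\rm f}_N:=-\tfrac12\log\Det'H_N(\bar u_N)+\tfrac12\,\frac{sn+\nu}{sn}\log\Det'\Hh_N .
\]

\begin{theorem}\label{th:vac}
With $\bar h:=|\B|^{-1}\int_\B\log\det\hat h\,dk$,
\[
 \Sc^{\rm f}_N=\Sc_N(\bar u_N)+\frac{\nu\bar h}{2s}+\frac{m\nu}{s}\,\frac{\log N}{n}+O(N^{-d}).
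\]
Hence, for $\nu\ne0$ and every $p\ge4$, $\Sc^{\rm f}_N$ converges at exactly the rate $N^{-d}\log N$.
\end{theorem}
\begin{proof}
See \S\ref{sec:vac}.
\end{proof}

This logarithm comes from the reference crystal. It is removed by using $\Sc_N+\nu\bar h/(2s)$ in place of $\Sc_N^{\rm f}$.

\subsection{Application to defect migration}
Let $\bar u$ and $\us$ be non-degenerate equilibria of index $0$ and $1$. We write $\Delta$ for the value of a quantity at $\us$ minus its value at $\bar u$.

\begin{theorem}\label{th:htst}
The operator $H(\us)$ on $\ell^2(\Lambda;\R^m)$ has exactly one negative eigenvalue $\bar\lambda$. Let $\K:=|\bar\lambda|^{1/2}\exp(\Delta\Sc-\beta\Delta\E)$.

(1) If $p\ge5$, then with the constants $\lambda_i$ of \eqref{eq:lam},
\[
 \log\frac{\K_N}{\K}=\frac1n\sum_{0\le i<d/2}\Big(\Delta\sigma_i+\frac{\lambda_i}{2\bar\lambda}-\beta\Delta\varepsilon_i\Big)N^{-2i}+(1+\beta)\,O_*(N^{-2d}).
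\]
In particular $|\log(\K_N/\K)|\lesssim(1+\beta)N^{-d}$.

(2) If $p=4$, then $\log(\K_N/\K)=o(N^{-d}\log N)+O(\beta N^{-d})$.
\end{theorem}
\begin{proof}
See \S\ref{sec:htst}.
\end{proof}

The saddles considered in \cite[Thm.~2.8]{BDO20} are non-degenerate of index $1$, so that theorem is improved as well.

\subsection{Sharpness}
Both of the following examples have $\Lambda=\Z^d$, $\mB=I$ and a point symmetric host, so they belong to the setting of \cite{BDO20}.

\begin{theorem}\label{th:sharp}
Let $d\ge2$.

(1) There is a polynomial potential, with a minimiser and a saddle, for which
\[
 \Sc_N(\bar u_N)-\Sc(\bar u)=\frac1n+\frac1{n^2}+O(n^{-3}),\qquad
 \log\frac{\K_N}{\K}=\frac{\beta d}{2n}+(1+\beta)\,O_*(n^{-2}).
\]

(2) For every positive sequence $\eta_N\to0$ there is a $C^4$ potential with a stable minimiser $\bar u$ such that $|\Sc_N(\bar u_N)-\Sc(\bar u)|\ge\eta_NN^{-d}\log N$ for all large $N$.
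\end{theorem}
\begin{proof}
See \S\ref{sec:ex1} and \S\ref{sec:ex2}.
\end{proof}

Thus the rate $N^{-d}$ is attained, the exponent $2d$ in \eqref{eq:main} cannot be increased, and Theorem~\ref{th:main}(3) is optimal.

\subsection{Conclusions and Discussion}
In three dimensions, \eqref{eq:main} reads $\Sc_N=\Sc+aN^{-3}+bN^{-5}+O_*(N^{-6})$. Richardson extrapolation therefore gives an error $O(N^{-5})$ from two supercells of sizes $N$ and $2N$, and $O_*(N^{-6})$ from three. The same holds for $\log\K_N$. There is no term of order $N^{-4}$. For potentials covered by our hypotheses, the slope $-4$ seen numerically in \cite[Fig.~1]{BDO20} can thus only be transient, as was suspected there.

Two questions remain open. We have not tracked the power of the logarithm in the remainder of \eqref{eq:main}, and we do not know whether one is needed. We also do not treat dislocations or cracks, for which $W$ need not be square summable.

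\section{Kernel and Resolvent Estimates}\label{sec:res}

\subsection{Preliminaries}
Splitting the sums according to the size of $|j|$ and $|\ell-j|$ gives
\begin{gather}
 \sum_j\jb{\ell-j}^{-d}\jb j^{-d}\ls\jb\ell^{-d},\qquad
 \sum_j\jb{\ell-j}^{-a}\jb j^{-2d}\lesssim\jb\ell^{-a}\quad(a=d,2d),\label{eq:s1}\\
 \sup_\ell\sum_{|j|\ge r}\jb{\ell-j}^{-d}\jb j^{-a}\ls r^{-a}\quad(a>0,\ r\ge1).\label{eq:s2}
\end{gather}
These estimates remain true, with $\ls$, if logarithmic factors are inserted on the left. We write $\jb\ell_N:=1+\operatorname{dist}(\ell,N\PP)$ and note that $\sum_{\ell\in\LL_N}\jb\ell_N^{-d}\lesssim\log N$.

\subsection{Periodic kernels}
Let $\M$ be the algebra of symbols $a$ that are smooth on $\B\setminus\{0\}$ and for which $(\theta,\omega)\mapsto a(\theta\omega)$, $\theta\neq0$, extends smoothly to $\R\times S^{d-1}$ across $\theta=0$. The value $a(0)$ is unrestricted.

\begin{lemma}\label{lem:kernel}
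Let $a\in\M$ have the kernels $A$ and $A_N$. Then $|A(\ell)|\lesssim\jb\ell^{-d}$. There are polynomials $A^{(i)}$ of degree at most $2i$, with $A^{(0)}=\Zc[a]$, such that
\[
 \Big|A_N(\ell)-A(\ell)-\frac1n\sum_iN^{-2i}A^{(i)}(\ell)\Big|\lesssim N^{-2d}\jb\ell^{d}\qquad\text{for }\ell\in\LL_{3N/2}.
\]
In particular $|A_N-A|\lesssim N^{-d}$ on $\LL_{3N/2}$, and $|A_N(\ell)|\lesssim\jb\ell_N^{-d}$ for all $\ell$.
\end{lemma}
\begin{proof}
See Appendix~\ref{sec:app}.
\end{proof}

\begin{lemma}\label{lem:symbol}
We have $\hat\Gamma\in\M$. Near $k=0$, the function $\log\det\hat h(k)-2m\log|k|$ agrees with an element of $\M$.
\end{lemma}
\begin{proof}
By (STAB) and Plancherel's theorem, $\hat h\ge c\hat D^*\hat D$ for some $c>0$. Since $\Rc$ contains $0$ and a basis, $\hat D(k)$ is injective for $k\ne0$. So both functions are smooth away from $0$.

For $k=\theta\omega$ substitute $v_\alpha=U/\theta+q_\alpha$ with $q_1=0$. This turns $\hat D(k)$ into
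\[
 \tilde D(\theta,\omega)(U,q)=\Big(\frac{e^{i\theta\omega\cdot\rho}-1}{\theta}\,U+e^{i\theta\omega\cdot\rho}q_\alpha\Big)_{\rho,\alpha},
\]
which is smooth and is injective also at $\theta=0$. By continuity, $\tilde h:=\tilde D^*\mC\tilde D\ge c\tilde D^*\tilde D$ is positive definite near $\theta=0$. The claims follow from $\hat\Gamma=\tilde D\tilde h^{-1}\tilde D^*$ and $\det\hat h=\theta^{2m}\det\tilde h$.
\end{proof}

From now on, $R:=n^{-1}\sum_iN^{-2i}\Gamma^{(i)}$ is the polynomial that Lemma~\ref{lem:kernel} associates with $\hat\Gamma$.

\subsection{Resolvent estimates}
By the properties of $\Gamma$ listed in \S\ref{sec:strain}, a field $f$ is the strain of an equilibrium of $\E$, respectively $\E_N$, if and only if
\begin{equation}\label{eq:LS}
 f+\Gamma*\tau(f)=0,\qquad\text{respectively}\qquad f+\Gamma_N*\tau(f)=0.
\end{equation}
Here $\tau(f)(\ell):=\tau_\ell(f(\ell))$, and convolutions with periodic kernels are taken over $\LL_N$.

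\begin{lemma}\label{lem:res}
(i) $|e(\ell)|+|W(\ell)|\lesssim\jb\ell^{-d}$ and $|t(\ell)|+|Y(\ell)|\lesssim\jb\ell^{-2d}$.

(ii) $B$ is Hilbert--Schmidt, $I+B$ is invertible on $\ell^2$, and $J:=\Gamma-\G=\Gamma W\G=\G W\Gamma$ satisfies
\begin{equation}\label{eq:J}
 |J(\ell,j)|\lesssim\max\{\jb\ell,\jb j\}^{-d}.
\end{equation}
In particular $|\G(\ell,j)|\lesssim\jb{\ell-j}^{-d}$, and $(I+B)^{-1}=I-\G W$ satisfies $\|(I+B)^{-1}\|_\infty\lesssim1$.
\end{lemma}
\begin{proof}
(i) We follow the argument of \cite{EOS16}. As $|t(\ell)|\lesssim|e(\ell)|^2$ for $\ell\ne0$, we have $t\in\ell^1$. Let $\mu(r):=\sup_{|\ell|\ge r}|e(\ell)|$. Split $e=-\Gamma*t$ at $|j|=r$ and apply the Cauchy--Schwarz inequality to the outer part. This gives
\[
 \mu(2r)\lesssim r^{-d}\|t\|_{\ell^1}+\|e\|_{\ell^2(|j|\ge r)}\,\mu(r).
\]
For large $r$ it follows that $(2r)^d\mu(2r)\le{\rm const}+\frac12r^d\mu(r)$. Hence $r^d\mu(r)$ is bounded, and (i) follows.

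(ii) The kernel $\Gamma(\ell-j)W(j)$ of $B$ is square summable. If $f+Bf=0$, then $f=\bD v\in\X$ and $\Gamma(\mC+W)f=0$. This means $H(\bar u)v=0$, so $f=0$. By the Fredholm alternative $I+B$ is invertible. The operator $\G=\Gamma(I+W\Gamma)^{-1}$ is bounded and self-adjoint, and by \eqref{eq:s1},
\[
 |J(\ell,j)|\lesssim\|\G\|\,\|W\,\Gamma(\cdot-j)\|_{\ell^2}\lesssim\jb j^{-d}.
\]
Since $J$ is self-adjoint, we obtain \eqref{eq:J}. The last bound follows from \eqref{eq:s1}.
\end{proof}

\section{The Periodic Cell Problem}\label{sec:cell}

\subsection{A calculus of expansions}
A sequence of periodic functions $f_N$ has \emph{weight} $r\ge0$ if there are functions $f$ and $f^{(i)}$ on $\LL$, independent of $N$, such that with $\dot f:=n^{-1}\sum_iN^{-2i}f^{(i)}$,
\begin{equation}\label{eq:weight}
\begin{gathered}
 |f(\ell)|\ls\jb\ell^{-rd},\qquad |f^{(i)}(\ell)|\ls\jb\ell^{2i+d-rd}\qquad\text{on }\LL,\\
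 |f_N-f-\dot f|(\ell)\ls N^{-2d}\jb\ell^{2d-rd}\qquad\text{on }\LL_N.
\end{gathered}
\end{equation}
We call $f$ the \emph{limit} and $\dot f$ the \emph{correction}. It follows that
\begin{equation}\label{eq:dot}
 |\dot f(\ell)|\ls N^{-d}\jb\ell^{d-rd}(1+|\ell|/N)^{d-1}\quad\text{on }\LL,
\end{equation}
and that $|f_N-f|\ls N^{-d}\jb\ell^{d-rd}$ and $|f_N|\ls\jb\ell^{-rd}$ on $\LL_N$. These bounds and \eqref{eq:weight} extend to $\LL_{3N/2}$, because $f_N$, $f$ and $\dot f$ are all $O_*(N^{-rd})$ on $\LL_{3N/2}\setminus\LL_N$.

By Lemma~\ref{lem:kernel}, the periodic kernel of any symbol in $\M$ has weight $1$. In particular $\dot\Gamma=R$. The constant function $\Gamma_N(0)$ has weight $0$.

\begin{lemma}\label{lem:calc}
(i) If $f_N$ and $g_N$ have weights $r$ and $r'$, then $f_Ng_N$ has weight $r+r'$, with correction $\dot fg+f\dot g$.

(ii) Let $f_N$ have weight $1$ and let $r\in\{1,2,3\}$. Let $\phi_\ell\in C^2$, with $\phi_\ell=\phi$ for $\ell\ne0$, and suppose that $|\nabla^q\phi(x)|\lesssim|x|^{r-q}$ near $0$ for $q\le\min\{r,2\}$. Then $\phi_\ell(f_N(\ell))$ has weight $r$, with correction $\nabla\phi_\ell(f)[\dot f]$.

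(iii) If $f_N$ has weight $1$ and $g_N$ has weight $2$, then $f_N*g_N$ has weight $1$, with limit $f*g$ and correction $\dot f*g+f*\dot g$.

(iv) If $f_N$ has weight $3$, then $\sum_{\LL_N}f_N\approx\sum_\LL f+\sum_\LL\dot f$, and each $f^{(i)}$ is summable.
\end{lemma}
\begin{proof}
Part (i) follows from the identity
\begin{equation}\label{eq:leib}
 f_Ng_N-fg-\dot fg-f\dot g=(f_N-f-\dot f)g+f(g_N-g-\dot g)+(f_N-f)(g_N-g),
\end{equation}
and part (ii) from Taylor's theorem.

(iii) Since $2i<d$, we have $|f*g|\ls\jb\ell^{-d}$, $|f^{(i)}*g|\ls\jb\ell^{2i}$ and $|f*g^{(i)}|\ls1$. Now let $\ell\in\LL_N$. By \eqref{eq:s2} and \eqref{eq:dot}, the terms with $j\notin\LL_{N/2}$ contribute $O_*(N^{-2d})$ to each of $f_N*g_N$, $f*g$, $\dot f*g$ and $f*\dot g$. For $j\in\LL_{N/2}$ we have $\ell-j\in\LL_{3N/2}$. By \eqref{eq:leib}, these terms contribute to the remainder at most
\[
 N^{-2d}\sum_{j\in\LL_{N/2}}\big(\jb{\ell-j}^{d}\jb j^{-2d}+\jb{\ell-j}^{-d}+\jb j^{-d}\big)\ls N^{-2d}\jb\ell^d,
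\]
up to logarithms.

(iv) The remainder is $O_*(N^{-2d}\jb\ell^{-d})$ on $\LL_N$. The sums of $|f|$ and $|\dot f|$ over $\LL\setminus\LL_N$ are $O_*(N^{-2d})$.
\end{proof}

\subsection{Expansion of the equilibrium}

\begin{lemma}\label{lem:E}
Suppose that $|W_N-W|\lesssim N^{-d}$ on $\LL_N$. Let $B_N(\ell,j):=\Gamma_N(\ell-j)W_N(j)$ on $\LL_N\times\LL_N$, extended by zero, and let $E:=B_N-B$. Then
\[
 \sum_j|E(\ell,j)|\ls(N+|\ell|)^{-d},\qquad \|E\|_{\rm HS}\lesssim N^{-d/2}.
\]
Consequently $I+B+\theta E$ is invertible for $\theta\in[0,1]$, and $\|(I+B+\theta E)^{-1}\|_\infty\lesssim1$.
\end{lemma}
\begin{proof}
For $\ell\in\LL_N$ and $j\in\LL_{N/2}$, Lemma~\ref{lem:kernel} gives $|E(\ell,j)|\lesssim N^{-d}(\jb j^{-d}+\jb{\ell-j}^{-d})$. For all other pairs we use
\[
 |B(\ell,j)|\lesssim\jb{\ell-j}^{-d}\jb j^{-d},\qquad |B_N(\ell,j)|\lesssim\jb{\ell-j}_N^{-d}\jb j^{-d}.
\]
Summation with \eqref{eq:s1} and \eqref{eq:s2} gives both bounds. The last claim follows from Lemma~\ref{lem:res} and a Neumann series, which converges both in $\mathcal L(\ell^2)$ and in $\|\cdot\|_\infty$.
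\end{proof}

\begin{proposition}\label{prop:eq}
The periodic equation in \eqref{eq:LS} has a unique solution $e_N$ with $\|e_N-e\|_{\ell^\infty(\LL_N)}\le c/\log N$. It satisfies $\|e_N-e\|_{\ell^\infty(\LL_N)}\lesssim N^{-d}$ and has weight $1$, with limit $e$ and correction
\begin{equation}\label{eq:edot}
 \dot e=-(I-\G W)(R*t),\qquad\text{so that}\qquad (I+B)\dot e=-R*t.
\end{equation}
\end{proposition}
\begin{proof}
Let $B_N^0$ be the operator of Lemma~\ref{lem:E} with $W_N=W$. With $e_N=e+\delta$ on $\LL_N$, the equation becomes
\begin{equation}\label{eq:delta}
 (I+B^0_N)\delta=-r_N-\Gamma_N*\big(\tau(e+\delta)-t-W\delta\big),\qquad r_N:=\Gamma_N*(t|_{\LL_N})-\Gamma*t .
\end{equation}
The sites $j\in\LL_{N/2}$ contribute $O(N^{-d}\|t\|_{\ell^1})$ to $r_N$, and the others $O_*(N^{-2d})$. Hence $|r_N|\lesssim N^{-d}$ on $\LL_N$. The operator $I+B_N^0$ has a uniformly bounded inverse on $\ell^\infty(\LL_N)$, and $\Gamma_N$ has norm $O(\log N)$ on that space. The last term in \eqref{eq:delta} is quadratic in $\delta$. So for small $c$, \eqref{eq:delta} defines a contraction of the ball of radius $c/\log N$, and its fixed point satisfies $\|\delta\|_{\ell^\infty}\lesssim N^{-d}$.

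Extend $\delta$ by zero. The quadratic term and $(B_N^0-B)\delta$ are $O_*(N^{-2d})$, uniformly on $\LL$. Moreover $t|_{\LL_N}$ has weight $2$ with correction zero. So Lemma~\ref{lem:calc}(iii) gives $r_N=R*t+O_*(N^{-2d}\jb\ell^d)$ on $\LL_N$. Therefore
\[
 (I+B)\delta=-1_{\LL_N}\big(R*t+O_*(N^{-2d}\jb\ell^d)\big)+O_*(N^{-2d}).
\]
We apply $I-\G W$ and evaluate at $\ell\in\LL_N$. By \eqref{eq:s2} and \eqref{eq:dot},
\[
 \sum_{j\in\LL_N}|\G(\ell,j)||W(j)|\jb j^d\lesssim\log N,\qquad
 \sum_{j\notin\LL_N}|\G(\ell,j)||W(j)||R*t(j)|\ls N^{-2d}.
\]
Hence $\delta=\dot e+O_*(N^{-2d}\jb\ell^d)$. Finally, $e^{(i)}=-(I-\G W)(\Gamma^{(i)}*t)$ is $O(\jb\ell^{2i})$, as required in \eqref{eq:weight}.
\end{proof}

Let $\bar u_N$ be a displacement with strain $e_N$, and define $t_N$, $W_N$, $Y_N$ and $B_N$ accordingly. Lemma~\ref{lem:E} applies to $B_N$. By Lemma~\ref{lem:calc}(ii), $W_N$ has weight $1$ and $t_N$ has weight $2$, with
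\[
 \dot W(\ell)=\nabla^3V_\ell(e(\ell))[\dot e(\ell)],\qquad \dot t=W\dot e .
\]

\subsection{Index, determinant and energy}

\begin{lemma}\label{lem:det}
The equilibrium $\bar u_N$ is non-degenerate and has the same index as $\bar u$, and
\[
 \Sc_N(\bar u_N)=-\frac12\log|\det(I+B_N)|-\frac m2\log\Big(1+\frac\nu{sn}\Big).
\]
\end{lemma}
\begin{proof}
The operator $B_N$ maps into $\X_N$. For $f,f'\in\X_N$,
\begin{equation}\label{eq:form}
 \langle\mC(I+B_N)f,f'\rangle=\langle(\mC+W_N)f,f'\rangle .
\end{equation}
So on $\X_N$, with the inner product $\langle\mC\cdot,\cdot\rangle$, the operator $I+B_N$ is self-adjoint and represents the Hessian. Hence the spectrum of $B_N$ is real, and the index of $\bar u_N$ is the number of eigenvalues of $B_N$ below $-1$. The same holds for $B$ and $\bar u$. Now $B$ is compact, $-1$ is not an eigenvalue of $B$, and $B_N\to B$ in norm. So the Riesz projections onto the spectrum below $-1$ have equal rank for large $N$. This proves the first claim.

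Consider a Hessian $H$ on $q$ atoms whose kernel consists of the constants, and let $H^{\rm pin}$ be its restriction to $\{u(x_*)=0\}$. The orthogonal projection from this space to $\{\sum u=0\}$ has Gram determinant $q^{-m}$. Hence $\Det'H=q^m|\det H^{\rm pin}|$, as in the matrix-tree theorem. Adding ghosts does not change $\det H^{\rm pin}$, because passing to the spring variables is a unimodular transformation. With ghosts, $\bD$ is an isomorphism from the pinned displacements to $\X_N$. By \eqref{eq:form}, the ratio of the two pinned determinants is therefore $\det((I+B_N)|_{\X_N})=\det(I+B_N)$. It remains to insert $q=sn+\nu$ and $q=sn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Only the energy is left. At an equilibrium, $\sum_\ell\nabla V_\ell(e_N)\cdot e_N=0$. Thus
\[
 \E_N(\bar u_N)=\sum_{\ell\in\LL_N}\phi_\ell(e_N(\ell)),\qquad \phi_\ell(x):=V_\ell(x)-\tfrac12\nabla V_\ell(x)\cdot x,
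\]
and likewise for $\bar u$. By Lemma~\ref{lem:calc}(ii) the summand has weight $3$, and $\nabla\phi_\ell(e)=\frac12(t-We)$. Using Lemma~\ref{lem:calc}(iv), $e=-\Gamma*t$ and \eqref{eq:edot}, we find
\[
 \E_N(\bar u_N)-\E(\bar u)\approx\tfrac12\langle t-We,\dot e\rangle=\tfrac12\langle t,(I+B)\dot e\rangle=-\tfrac12\langle t,R*t\rangle .
\]
So $\varepsilon_i=-\frac12\langle t,\Gamma^{(i)}*t\rangle$, and $\Gamma^{(0)}=Z$.
\end{proof}

\section{Expansion of the Entropy}\label{sec:entropy}

For Hilbert--Schmidt $A$ let $\Det_3(I+A):=\Det_2(I+A)\exp(\frac12\tr A^2)$. We split
\begin{equation}\label{eq:split}
 L_N:=\log|\det(I+B_N)|=\big(\tr B_N-\tfrac12\tr B_N^2\big)+\log|\Det_3(I+B_N)| ,
\end{equation}
and put $L:=-2\Sc(\bar u)$. For a kernel with $|A(\ell,j)|\lesssim\jb{\ell-j}^{-d}$ we abbreviate
\[
 \Tc[A]:=\sum_{\ell,j}\tr\big(R(j-\ell)W(\ell)A(\ell,j)W(j)\big).
\]
This sum converges absolutely, since $R$ has degree less than $d$.

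\subsection{The term $\Det_3$}

\begin{lemma}\label{lem:cubic}
We have $|(JW\Gamma)(\ell,\ell)|\ls\jb\ell^{-2d}$ and
\[
 \log|\Det_3(I+B_N)|-\log|\Det_3(I+B)|\approx\Tc[J]+\sum_\ell\tr\big((JW\Gamma)(\ell,\ell)\dot W(\ell)\big).
\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:J} and \eqref{eq:s1}. Let $B_\theta:=B+\theta E$, $U_\theta:=B_\theta(I+B_\theta)^{-1}$ and $\varphi(\theta):=\log|\Det_3(I+B_\theta)|$. The derivative of $\log|\Det_2(I+B_\theta)|$ is $-\tr(U_\theta E)$; see \cite[Ch.~9]{Sim05}. Also $\partial_\theta U_\theta=(I-U_\theta)E(I-U_\theta)$. Hence
\[
 \varphi'(\theta)=\tr\big((B_\theta-U_\theta)E\big),\qquad \varphi''(\theta)=\tr\big(U_\theta E(2I-U_\theta)E\big).
\]

\emph{Step 1: the second derivative.} Write $\varphi''=\tr(B_\theta EA)$ with $A:=(2I-U_\theta)E(I+B_\theta)^{-1}$. By Lemma~\ref{lem:E}, $\|A\|_\infty\ls N^{-d}$. Since $|B_\theta(\ell,j)|\lesssim\jb j^{-d}$,
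\[
 |\varphi''|\lesssim\|A\|_\infty\sum_j\jb j^{-d}\sum_{j'}|E(j,j')|\ls N^{-2d}.
\]
Thus $\varphi(1)-\varphi(0)\approx\varphi'(0)$.

\emph{Step 2: the first derivative.} We have $B-U_0=B\G W=JW$, so
\[
 \varphi'(0)=\sum_{\ell,j}\tr\big(J(j,\ell)W(\ell)E(\ell,j)\big).
\]
Replacing $E$ by $\dot B(\ell,j):=R(\ell-j)W(j)+\Gamma(\ell-j)\dot W(j)$ gives the right-hand side of the claim. To estimate the difference, let $\mu:=\max\{\jb\ell,\jb j\}$ and $\kappa:=\jb j^{-d}+\jb{\ell-j}^{-d}$. By \eqref{eq:J}, $|J(j,\ell)W(\ell)|\lesssim\mu^{-d}\jb\ell^{-d}$. Moreover,
\begin{equation}\label{eq:kappa}
 \sum_{\mu\le r}\jb\ell^{-d}\kappa\lesssim\log^2r\qquad\text{for }r\ge2.
\end{equation}

If $\ell,j\in\LL_{N/2}$, then \eqref{eq:leib} yields
\[
 |E-\dot B|\ls N^{-2d}\big(\jb{\ell-j}^d\jb j^{-d}+\jb{\ell-j}^{-d}\jb j^d+1\big)\lesssim N^{-2d}\mu^d\kappa .
\]
By \eqref{eq:kappa} these pairs contribute $O_*(N^{-2d})$.

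For all other pairs $\mu\gtrsim N$. Then $|B|\lesssim\mu^{-d}\kappa\lesssim N^{1-2d}\mu^{d-1}\kappa$, and \eqref{eq:dot} gives $|\dot B|\ls N^{1-2d}\mu^{d-1}\kappa$. The kernel $B_N$ is supported in $\LL_N\times\LL_N$. There it obeys the same bound with $\jb{\ell-j}_N$ in the definition of $\kappa$, and \eqref{eq:kappa} still holds. Summing over dyadic ranges of $\mu$, these pairs contribute
\[
 N^{1-2d}\sum_{2^q\gtrsim N}O_*(2^{-q})=O_*(N^{-2d}).\qedhere
\]
\end{proof}

\subsection{The first two traces}
Summing \eqref{eq:LS} over the supercell gives $\sum_\ell(e_N+\hat\Gamma(0)t_N)(\ell)=0$. Therefore
\[
 \tr B_N=\sum_\ell\tr\big(\Gamma_N(0)W_N(\ell)\big)=\sum_\ell\tr\big(\Gamma_N(0)Y_N(\ell)\big).
\]
This removes the part that is linear in the strain. To isolate the quadratic part, define matrices $\Sigma_N(\ell)$ by
\[
 x\cdot\Sigma_N(\ell)x':=\delta_{\ell0}\tr\big(\Gamma_N(0)\nabla^2\y(0)[x,x']\big)-\tr\big(\Gamma_N(-\ell)T[x]\,\Gamma_N(\ell)T[x']\big),
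\]
and define $\Sigma$ in the same way with $\Gamma$. By Lemma~\ref{lem:calc}(i), $\Sigma_N$ has weight $2$. Also $\Sigma_N(-\ell)=\Sigma_N(\ell)^T$. Let $\y^{(3)}_\ell(x):=\y_\ell(x)-\frac12\nabla^2\y(0)[x,x]$. Then
\[
 \tr B_N-\tfrac12\tr B_N^2={\bf I}_N+{\bf II}_N+{\bf III}_N,
\]
where, with sums over $\LL_N$,
\begin{align*}
 {\bf I}_N&:=\sum_\ell\tr\big(\Gamma_N(0)\,\y^{(3)}_\ell(e_N(\ell))\big),\\
 {\bf II}_N&:=-\frac12\sum_{\ell,j}\tr\Big(\Gamma_N(j-\ell)\big(W_N-T[e_N]\big)(\ell)\,\Gamma_N(\ell-j)\big(W_N+T[e_N]\big)(j)\Big),\\
 {\bf III}_N&:=\tfrac12\langle e_N,\Sigma_N*e_N\rangle .
\end{align*}
Let ${\bf I}$, ${\bf II}$ and ${\bf III}$ be the same expressions on the infinite lattice. They converge absolutely. By \eqref{eq:S},
\[
 L={\bf I}+{\bf II}+{\bf III}+\log|\Det_3(I+B)| .
\]

\begin{lemma}\label{lem:traces}
Each of ${\bf II}_N$ and ${\bf III}_N$ can be written as the sum over $\LL_N$ of a sequence of weight $3$, whose limit sums to ${\bf II}$ and ${\bf III}$, respectively. If $p\ge5$, the same holds for ${\bf I}_N$.
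\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:calc} throughout. If $p\ge5$, then $\y^{(3)}$ is $C^3$ and has vanishing derivatives up to order two at $0$. So the summand of ${\bf I}_N$ has weight $3$.

In ${\bf II}_N$, the product of the two kernels has weight $2$, and $W_N+T[e_N]$ has weight $1$. The sum over $j$ is therefore a convolution of weight $1$. It is multiplied by $W_N-T[e_N]$, which has weight $2$.

The summand of ${\bf III}_N$ decays too slowly, so we insert $e_N=-\Gamma_N*t_N$:
\[
 {\bf III}_N=\tfrac12\langle t_N,\Xi_N*t_N\rangle,\qquad \Xi_N:=\Gamma_N*\Sigma_N*\Gamma_N .
\]
In components, $\Xi_{N,ab}=\sum_{c,c'}(\Gamma_{N,ac}*\Gamma_{N,c'b})*\Sigma_{N,cc'}$. The expression in brackets is the periodic kernel of $\hat\Gamma_{ac}\hat\Gamma_{c'b}\in\M$, so it has weight $1$. Hence $\Xi_N$ and $\Xi_N*t_N$ have weight $1$, and $t_N\cdot(\Xi_N*t_N)$ has weight $3$.
\end{proof}

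\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
The expansion \eqref{eq:main} follows from \eqref{eq:split} and Lemmas~\ref{lem:calc}(iv), \ref{lem:det}, \ref{lem:cubic} and~\ref{lem:traces}. To compute $\sigma_0$ we collect the corrections by the Leibniz rules of Lemma~\ref{lem:calc}. The rearrangements below involve only absolutely convergent sums, because $2i<d$.

Define $g(\ell)\in X$ by
\[
 g(\ell)\cdot x:=\tr\big(\Gamma(0)\nabla\y_\ell(e(\ell))[x]\big)-\tr\big(J(\ell,\ell)\nabla^3V_\ell(e(\ell))[x]\big).
\]
Since $J=\Gamma W\Gamma-JW\Gamma$, the terms containing $\dot e$ in the corrections of ${\bf I}_N$, ${\bf II}_N$ and $\log|\Det_3|$ add up to $\langle g-\Sigma*e,\dot e\rangle$. In each of the three, the coefficient of $\dot e(\ell)$ is $O_*(\jb\ell^{-2d})$. The terms containing $R$ add up to
\[
 \sum_\ell\tr\big(R(0)Y(\ell)\big)-\Tc[\Gamma]-\tfrac12\langle e,\dot\Sigma*e\rangle+\Tc[J].
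\]
Next, $\dot\Xi=R'+\Gamma*\dot\Sigma*\Gamma$. Here $R'$ is obtained by convolving $\Sigma$ with the polynomials of Lemma~\ref{lem:kernel} for the symbols $\hat\Gamma_{ac}\hat\Gamma_{c'b}$. As $\Xi*t=-\Gamma*\Sigma*e$ and $\dot t=W\dot e$, the correction of ${\bf III}_N$ is
\[
 \tfrac12\langle t,R'*t\rangle+\tfrac12\langle e,\dot\Sigma*e\rangle-\langle\Gamma*\Sigma*e,W\dot e\rangle .
\]
The terms with $\dot\Sigma$ cancel, and we obtain
\begin{equation}\label{eq:LN}
 L_N-L\approx\sum_\ell\tr\big(R(0)Y(\ell)\big)-\Tc[\G]+\langle\xi,\dot e\rangle+\tfrac12\langle t,R'*t\rangle,
\end{equation}
where $\xi:=g-\Sigma*e-W(\Gamma*\Sigma*e)=O_*(\jb\ell^{-2d})$. Set
\begin{equation}\label{eq:Q}
 Q:=\sum_\ell(\xi-W\G\xi)(\ell),\qquad \bar\Sigma:=\sum_\ell\Sigma(\ell).
\end{equation}
The terms with $i=0$ in $R$ and $R'$ are the constants $Z/n$ and $\Zc[\hat\Gamma\bar\Sigma\hat\Gamma]/n$. By \eqref{eq:edot}, the term with $i=0$ in \eqref{eq:LN} is therefore
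\[
 \frac1n\Big(\tr(Z\Pi)-Q\cdot ZP+\tfrac12P\cdot\Zc[\hat\Gamma\bar\Sigma\hat\Gamma]P\Big).
\]
Together with Lemma~\ref{lem:det} this gives \eqref{eq:sigma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
The hypothesis $p\ge5$ was used only for ${\bf I}_N$. So for $p=4$ we still have $L_N-L={\bf I}_N-{\bf I}+O(N^{-d})$. Now $\y^{(3)}$ is $C^2$ and $O(|x|^2)$, and both $e_N-e$ and $\Gamma_N(0)-\Gamma(0)$ are $O(N^{-d})$. Taylor's theorem gives
\begin{equation}\label{eq:C4}
 \Sc_N(\bar u_N)-\Sc(\bar u)=-\frac12\sum_{\ell\in\LL_N}\tr\Big(\Gamma(0)\nabla\y^{(3)}_\ell(e(\ell))[e_N(\ell)-e(\ell)]\Big)+O(N^{-d}).
\end{equation}
Since $\nabla^2\y^{(3)}$ is continuous and vanishes at $0$, we have $\nabla\y^{(3)}(e(\ell))=o(|\ell|^{-d})$. So the sum is $o(N^{-d}\log N)$.
\end{proof}

\section{Expansion of the HTST Rate}\label{sec:htst}

In this section $e$, $W$, $\dot e$ and $\dot W$ refer to $\us$. We write $H:=H(\us)$ and $H_N:=H_N(\us_N)$, acting on displacements of the atoms with the $\ell^2$ inner product.

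\begin{lemma}\label{lem:eig}
Each of $H$ and $H_N$ has exactly one negative eigenvalue, $\bar\lambda$ and $\bar\lambda_N$, respectively. The normalised eigenfunction $\bar\phi$ of $H$ decays exponentially, and
\begin{equation}\label{eq:lam}
 \bar\lambda_N\approx\bar\lambda+\frac1n\sum_i\lambda_iN^{-2i},\qquad
 \lambda_i:=\sum_\ell\nabla^3V_\ell(e(\ell))\big[e^{(i)}(\ell),\bD\bar\phi(\ell),\bD\bar\phi(\ell)\big].
\end{equation}
\end{lemma}
\begin{proof}
The operator $H$ is bounded, self-adjoint and of finite range. Since $\us$ has index $1$ and finitely supported displacements are dense in $\Wi$, its negative spectral subspace has dimension one. For $H_N$ this follows from Lemma~\ref{lem:det}.

We have $H\ge\bar\lambda\,\bar\phi\otimes\bar\phi$. Choose a finitely supported $\psi$ so close to $\bar\phi$ that $H':=H+|\bar\lambda|\psi\otimes\psi\ge\bar\lambda/2$. Then $H'-\bar\lambda$ is positive definite and of finite range, so the Neumann series shows that its inverse has an exponentially decaying kernel. As $(H'-\bar\lambda)\bar\phi$ is a multiple of $\psi$, $\bar\phi$ decays exponentially.

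Truncate $\bar\phi$ to a ball of radius $cN$ well inside the supercell, and normalise the result to obtain $\tilde\phi$. Since $|W_N-W|\lesssim N^{-d}$, we have $\|(H_N-\bar\lambda)\tilde\phi\|_{\ell^2}\lesssim N^{-d}$. Since $W_N$ has weight $1$,
\[
 \mu_N:=\langle H_N\tilde\phi,\tilde\phi\rangle\approx\bar\lambda+\langle\dot W\bD\bar\phi,\bD\bar\phi\rangle .
\]
All other eigenvalues of $H_N$ are non-negative, so $(H_N-\bar\lambda_N)H_N\ge0$. Testing this with $\tilde\phi$ gives Temple's inequality,
\[
 0\le\mu_N-\bar\lambda_N\le|\mu_N|^{-1}\|(H_N-\mu_N)\tilde\phi\|_{\ell^2}^2\lesssim N^{-2d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:htst}]
We have $\Det'H_N=|\bar\lambda_N|\Det^+H_N$, and therefore
\[
 \log\K_N=\tfrac12\log|\bar\lambda_N|+\Delta\Sc_N-\beta\Delta\E_N .
\]
Now apply Lemma~\ref{lem:eig}, and Theorem~\ref{th:main} to both equilibria.
\end{proof}

\section{Logarithmic Terms and Sharpness}\label{sec:sharp}

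\subsection{Proof of Theorem~\ref{th:vac}}\label{sec:vac}
Since $\Sc^{\rm f}_N=\Sc_N+\frac{\nu}{2sn}\log\Det'\Hh_N$, it suffices to show that
\begin{equation}\label{eq:bulk}
 \log\Det'\Hh_N=n\bar h+2m\log N+O(1).
\end{equation}
For the discrete Laplacian, a sharper form of this is proved in \cite{CJK10}.

Let $b:=\log\det\hat h$. By the proof of Lemma~\ref{lem:det}, the ghosts change $\Det'\Hh_N$ by the factor $(s'/s)^m$. So the left-hand side of \eqref{eq:bulk} equals $\sum_{k\in\B_N\setminus\{0\}}b(k)+O(1)$. With the cut-off $\chi$ of Appendix~\ref{sec:app}, put
\[
 b_N(k):=b(k)-\chi(Nk)\big(b(k)+2m\log N\big).
\]
This function is smooth. It equals $b$ on $\B_N\setminus\{0\}$, and $b_N(0)=-2m\log N$. By Lemma~\ref{lem:symbol},
\[
 \int_\B|b-b_N|\lesssim N^{-d},\qquad |\partial^\gamma b_N(k)|\lesssim(|k|+1/N)^{-|\gamma|}\quad\text{for }|\gamma|\ge1.
\]
The second bound shows that the kernel of $b_N$ is $O(N|\ell|^{-d-1})$. Poisson summation then gives $n^{-1}\sum_{\B_N}b_N=\bar h+O(N^{-d})$, which is \eqref{eq:bulk}. \qed

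\subsection{Proof of Theorem~\ref{th:sharp}(1)}\label{sec:ex1}
Let $m=1$, let $D_1,\dots,D_d$ be the forward differences on $\Z^d$, and take
\[
 \E(u)=\frac12\sum_\ell\sum_{a=1}^d|D_au(\ell)|^2+\psi(D_1u(0)),\qquad\psi(x)=-dx^2+\tfrac d4x^4 .
\]
We use the forward differences as strains. Then $\tr\hat\Gamma(k)=1$ for $k\ne0$, and $\hat\Gamma(0)=0$. By cubic symmetry, $\gamma_N:=\Gamma_N(0)_{11}=(1-1/n)/d$ and $\Gamma(0)_{11}=1/d$.

For $x=D_1u(0)$, equation \eqref{eq:LS} reduces to $x+\gamma_N\psi'(x)=0$. The energy of a solution is $x^2/(2\gamma_N)+\psi(x)$. The operator $B_N$ has rank one, and $\det(I+B_N)=1+\gamma_N\psi''(x)$.

The solution $x^2=(n-2)/(n-1)$ has determinant $2-4/n$, so it is a minimiser. Its entropy is $\Sc_N=-\frac12\log(2-4/n)$, which gives the first claim. The solution $x=0$ has determinant $-(1-2/n)$, so it is a saddle of index $1$. The same statements hold on the infinite lattice, with $n=\infty$. We obtain
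\[
 \K_N=\sqrt{2|\bar\lambda_N|}\,\exp\Big(-\frac{\beta d}4\Big(\frac{n-2}{n-1}\Big)^2\Big).
\]
At the saddle $t=0$, so $\dot e=0$ and $\bar\lambda_N\approx\bar\lambda$. The second claim follows. \qed

\smallskip
As a check on \eqref{eq:sigma}, at the minimiser $x=1$ the relevant components are $Z=-1/d$, $P=-d$, $\Pi=d/2$, $Q=3/2$ and $\bar\Sigma=0$. They give $\sigma_0=1$.

\subsection{Proof of Theorem~\ref{th:sharp}(2)}\label{sec:ex2}
Choose a continuous, non-decreasing $\omega:[0,\infty)\to[0,1]$ with $\omega(0)=0$ and
\[
 \omega(N^{-d-1})\ge\eta_N^{1/2}+(\log N)^{-1/2}\qquad\text{for large }N.
\]
Define $f\in C^2(\R)$ by $f(0)=0$ and $f'(a)=\int_0^{|a|}\omega$. Then $f'(0)=f''(0)=0$ and $|f(a)|\le a^2/2$. For $\varrho\in C_c^\infty(\R)$ let $F_\varrho(a,b):=\int f(a+bz)\varrho(z)\,dz$, which is $C^2$. Fix $\varrho$ with $\int\varrho=1$ and set
\[
 \Theta(a,b):=\tfrac12b^2F_\varrho(a,b).
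\]
Integration by parts gives $b\,\partial_aF_\varrho=-F_{\varrho'}$ and $b\,\partial_bF_\varrho=-F_{(z\varrho)'}$. So every second derivative of $\Theta$ has the form $F_{\tilde\varrho}$. Hence $\Theta\in C^4$, and its derivatives up to order four vanish at the origin. On $\{b=0\}$ we have $\nabla\Theta=0$ and $\nabla^2\Theta=\operatorname{diag}(0,f(a))$.

Let $m=2$, $u=(u^1,u^2)$, and
\[
 \E(u)=\sum_\ell\Big(\frac12\sum_{a=1}^d|D_au(\ell)|^2+\Theta\big(D_1u^1(\ell),D_1u^2(\ell)\big)\Big)-D_1u^1(0).
\]
Sharing the energy of each bond equally between its end points makes the host point symmetric. Let $\gamma$ and $\gamma_N$ now be the kernels of the symbol $\sin^2(k_1/2)/\sum_a\sin^2(k_a/2)$, with value $0$ at $k=0$. Then \eqref{eq:LS} has a solution with $\bar u^2=0$ and $D_1\bar u^1=\gamma$, and a periodic one with $\bar u_N^2=0$ and $D_1\bar u^1_N=\gamma_N$. Since $|f(\gamma)|\le1/8$, $\bar u$ is a stable minimiser.

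In this example $\tr(\Gamma(0)\y^{(3)})=f(D_1u^1)/d$ whenever $u^2=0$. Also $\gamma_N(0)-\gamma(0)=-1/(dn)$, so Lemma~\ref{lem:kernel} gives $\gamma_N-\gamma=-1/(dn)+O(N^{-d-1}\jb\ell)$ on $\LL_N$. Hence \eqref{eq:C4} becomes
\[
 \Sc_N(\bar u_N)-\Sc(\bar u)=\frac1{2d^2n}\sum_{\ell\in\LL_N}f'(\gamma(\ell))+O(N^{-d}).
\]
By \eqref{eq:far}, $\gamma(\ell)=c_d(|\ell|^2-d\ell_1^2)|\ell|^{-d-2}+O(|\ell|^{-d-1})$ with $c_d\ne0$. So $|\gamma(\ell)|\gtrsim|\ell|^{-d}$ for large $\ell$ in a cone around the first axis. Since $f'(a)\ge\frac12|a|\,\omega(|a|/2)\ge0$, the sum is at least $c\,\omega(N^{-d-1})\log N$ for some $c>0$. The claim follows from the choice of $\omega$. \qed

\appendix
\section{Proof of Lemma~\ref{lem:kernel}}\label{sec:app}

Write $\check b(x):=|\B|^{-1}\int b(k)e^{ik\cdot x}dk$, for functions on $\B$ or on $\R^d$. Fix an even $\chi\in C_c^\infty(\R^d)$ that equals $1$ near $0$. We take its support to be so small that it embeds in $\B$ and contains no non-zero point of $\PP^*$. Let $\chi_r(k):=\chi(rk)$.

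\emph{Step 1: symbols of a given order.} Say that $b$ has order $q\ge0$ if it is smooth on $\B\setminus\{0\}$ and $|\partial^\gamma b|\lesssim|k|^{q-|\gamma|}$ for all $\gamma$. For $r\ge1$ and $M>d+q$, integration by parts gives
\begin{equation}\label{eq:ibp}
 |(b\chi_r)^\vee|\lesssim r^{-d-q},\qquad |(b(1-\chi_r))^\vee(\ell)|\lesssim r^{M-d-q}|\ell|^{-M}.
\end{equation}
Taking $r=\jb\ell$ shows that $|\check b(\ell)|\lesssim\jb\ell^{-d-q}$. Since $a$ has order $0$, this proves the bound on $A$.

The function $\chi_N$ vanishes on $\B_N\setminus\{0\}$. So Poisson summation gives
\begin{equation}\label{eq:poisson}
\begin{split}
 \mathcal Q_N[b](\ell)&:=\frac1n\sum_{k\in\B_N\setminus\{0\}}b(k)e^{ik\cdot\ell}-\check b(\ell)\\
 &\phantom{:}=\sum_{z\in\PP\setminus\{0\}}(b(1-\chi_N))^\vee(\ell+Nz)-(b\chi_N)^\vee(\ell).
\end{split}
\end{equation}
For $\ell\in\LL_{3N/2}$ we have $|\ell+Nz|\gtrsim N|z|$. Hence $|\mathcal Q_N[b](\ell)|\lesssim N^{-d-q}$ by \eqref{eq:ibp}. Note that $A_N-A=a(0)/n+\mathcal Q_N[a]$.

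\emph{Step 2: homogeneous terms.} Taylor's formula in $\theta$ gives $a=\sum_{q=0}^{d-1}a_q\chi+b_d$ away from $0$. Here $b_d$ has order $d$, and $a_q$ is smooth on $\R^d\setminus\{0\}$ with $a_q(\theta k)=\theta^qa_q(k)$ for all real $\theta\ne0$. Negative $\theta$ are included because $a(\theta\omega)=a((-\theta)(-\omega))$. By Step 1, $\mathcal Q_N[b_d]=O(N^{-2d})$.

Let $F_q:=(a_q(1-\chi))^\vee$, taken on $\R^d$ in the sense of distributions. Away from the origin, $F_q$ is smooth and decays rapidly together with all its derivatives. For large $N$ we have $\chi(1-\chi_N)=(1-\chi_N)-(1-\chi)$. So by homogeneity,
\[
 (a_q\chi(1-\chi_N))^\vee(x)=N^{-d-q}F_q(x/N)-F_q(x)\qquad\text{for }x\ne0 .
\]
Inserting this into \eqref{eq:poisson} yields, for $\ell\in\LL_{3N/2}$,
\[
 \mathcal Q_N[a_q\chi](\ell)=N^{-d-q}\Psi_q(\ell/N)+O(N^{-2d}),\qquad
 \Psi_q(y):=\sum_{z\in\PP\setminus\{0\}}F_q(y+z)-(a_q\chi)^\vee(y).
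\]
The function $\Psi_q$ is smooth on $\mB(-2,2)^d$, and $\Psi_q(-y)=(-1)^q\Psi_q(y)$. Expand it at $0$ to degree $d-q-1$. The remainder contributes $O(N^{-2d}\jb\ell^{d})$. The term of degree $r$ carries the factor $N^{-d-q-r}$ and vanishes unless $q+r$ is even. Collecting the terms with $q+r=2i$ gives the polynomials $A^{(i)}$.

\emph{Step 3: the constant term.} With $n_1:=n/N^d$ we have found $A^{(0)}=a(0)+n_1\Psi_0(0)$. Let $b_\epsilon:=a_0e^{-\epsilon|k|^2}$. Poisson summation on $\R^d$ shows that the bracket in \eqref{eq:Z} equals
\[
 n_1\Big(\sum_{z\in\PP\setminus\{0\}}(b_\epsilon(1-\chi))^\vee(z)-(b_\epsilon\chi)^\vee(0)\Big).
\]
The bounds $|\partial^\gamma b_\epsilon|\lesssim|k|^{-|\gamma|}$ are uniform in $\epsilon$. By integration by parts and dominated convergence, this expression tends to $n_1\Psi_0(0)$. Thus $A^{(0)}=\Zc[a]$. \qed

\smallskip
Since $a-a_0\chi$ has order $1$ and $F_0$ decays rapidly, Step 1 also gives
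\begin{equation}\label{eq:far}
 A(\ell)=\check a_0(\ell)+O(|\ell|^{-d-1})\qquad\text{as }|\ell|\to\infty,
\end{equation}
where $\check a_0$ is the transform on $\R^d$. In \S\ref{sec:ex2} this is used with $a_0=k_1^2/|k|^2$.

\end{document}
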